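\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\T}{\mathrm{T}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\mO}{\mathfrak{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
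\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\lleq}{\mathrel{\underline{\ll}}}

\title{On the exact range of congruences for tori over close local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\T$ and $\T'$ be matching tori over $l$-close local fields $F$ and $F'$.
For $l$ large relative to $m$, Aubert and Varma constructed functorial
isomorphisms $\T(F)/\T(F)_m \cong \T'(F')/\T'(F')_m$ compatible with N\'eron
models, Kottwitz homomorphisms and the local Langlands correspondence. The last
compatibility presupposes that the characters of $\T(F)/\T(F)_m$ have at most
$l$-ramified parameters. We show that this condition, imposed over all
unramified extensions, is also sufficient, provided either that the fields are
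$(l+1)$-close or that $l$ exceeds twice the valuation of the different of the
splitting field. In the second case the condition reads $m \leq l - \gamma$ for
an invariant $\gamma$ of the torus, and Deligne's transfer of parameters
preserves the depth of every character to which it applies. With no proviso, we
remove the constant of Chai and Yu from their theorem and from that of Aubert
and Varma.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result in rough form}

Let $F$ be a nonarchimedean local field, with ring of integers $\mO_F$, maximal
ideal $\p_F$ and absolute Galois group $\Gamma_F$. Deligne (\cite{Del84}) showed
that the quotient of $\Gamma_F$ by its upper ramification subgroup $I_F^l$ can
be recovered from a truncation $\Tr_l F$, made up of the ring $\mO_F/\p_F^l$,
the module $\p_F/\p_F^{l+1}$ and the natural map between them. Suppose that $F'$
is $l$-close to $F$, with a given identification $\Tr_l F = \Tr_l F'$. A torus
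$\T$ over $F$ on whose cocharacters $I_F^l$ acts trivially then has a transfer
$\T'$ over $F'$.

Building on work of Chai and Yu (\cite{CY01}) and of Ganapathy (\cite{Gan22}),
Aubert and Varma (\cite[Theorem 1.2.1]{AV24}) constructed isomorphisms
\[ \T(F)/\T(F)_m \longrightarrow \T'(F')/\T'(F')_m, \]
where the subscript refers to Yu's minimal congruent filtration. These are
functorial, and compatible with N\'eron models, Kottwitz homomorphisms and the
local Langlands correspondence. Let $L/F$ be the splitting field of $\T$. Their
hypothesis is $m + 3h \leq \psi_{L/F}(l)/e(L/F)$, with $4h$ in place of $3h$ for
the Langlands correspondence. Here $h = h(F, \T)$ is a constant from
\cite{CY01}, which they can omit when $\T$ is weakly induced.

There is an evident limit to any theorem of this kind. Compatibility with the
Langlands correspondence has a meaning only if the parameters of the characters
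of $\T(F)/\T(F)_m$ are trivial on $I_F^l$. Call $m$ \emph{$l$-admissible} if
this holds over every finite unramified extension of $F$. We show that this
limit is attained.

\begin{thm} \label{thm: rough}
Let $F$ and $F'$ be $l$-close, let $\T'$ be a transfer of $\T$, and let $d$ be
the valuation of the different of $L/F$, normalized with respect to $F$.
\begin{enumerate}[(i)]
\item Suppose that $l > 2d$, or that the identification $\Tr_l F = \Tr_l F'$
comes from a ring isomorphism $\mO_F/\p_F^{l+1} \cong \mO_{F'}/\p_{F'}^{l+1}$.
Then an isomorphism with all the above properties exists for every
$l$-admissible $m$.
\item With no such assumption, it exists whenever
$m \leq \psi_{L/F}(l)/e(L/F)$.
\item If $l > 2d$, then characters of $\T(F)$ and $\T'(F')$ whose parameters
correspond under Deligne's isomorphism have the same depth.
\end{enumerate}
\end{thm}

\subsection{The main results in precise form} \label{subsec: precise}

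From now on, fields are discretely valued and Henselian with perfect residue
field. We reserve the term \emph{local field} for those that are complete with
finite residue field. Tori are nontrivial, and $l$ and $m$ are positive
integers. The statements involve the following objects.

\begin{enumerate}[(i)]
\item As in \cite{AV24}, $(F, \T) \leftrightarrow_l (F', \T')$ means that we
have fixed an identification $\Tr_l F = \Tr_l F'$, an associated Deligne
isomorphism $\Gamma_F/I_F^l = \Gamma_{F'}/I_{F'}^l$, and an identification
$X := X_*(\T) = X_*(\T')$ of modules over this group. We write $\tilde F$ for
the maximal unramified extension of $F$.

\item $L/F$ is the minimal splitting field of $\T$, so that
$\T(L) = X \otimes L^\times$. It has ramification index $e$ and different
$\mathfrak{D}$. We put $U_L^i = 1 + \p_L^i$ and
\[ d = \val_F(\mathfrak{D}), \qquad \delta = ed - e + 1, \qquad
n = \psi_{L/F}(l) = el - \delta. \]
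The relation $r \lleq_{\T} l$ of \cite{AV24} says that $er \leq n$.

\item We set $\T(F)^{(l)} = N_{L/F}(X \otimes U_L^n)$, and call $m$
\emph{$l$-admissible for $\T$} if
\[ \T(\tilde F)^{(l)} \subset \T(\tilde F)_m. \]
For local fields this agrees with the definition above, by
Proposition \ref{pro: admissible} below.

\item $\mcT^{\ft}$ is the finite type N\'eron model of $\T$, $\mft$ is its Lie
algebra, and $\mcT^{\ft}_{[m]}$ is its reduction modulo $\p_F^m$. The lattice
$\Lambda = \tr_{L/F}(X \otimes \p_L^{-\delta})$ of $\Lie \T$ contains $\mft$.
We let $\gamma(\T) \geq 0$ be the least integer such that
$\p_F^{\gamma(\T)} \Lambda \subset \mft$.

\item The \emph{norm isomorphism}
$\Phi \colon \T(\tilde F)/\T(\tilde F)^{(l)} \to
\T'(\tilde F')/\T'(\tilde F')^{(l)}$ sends the norm of $u \in \T(L\tilde F)$ to
the norm of $u' \in \T'(L'\tilde F')$ whenever $u$ and $u'$ match in Deligne's
theory. It always exists (Proposition \ref{pro: Phi}).
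\end{enumerate}

\begin{thm} \label{thm: main}
Let $(F, \T) \leftrightarrow_l (F', \T')$, and let $m$ be $l$-admissible for
$\T$. Assume at least one of the following:
\begin{enumerate}[(a)]
\item the identification $\Tr_l F = \Tr_l F'$ is induced by a ring isomorphism
$\mO_F/\p_F^{l+1} \cong \mO_{F'}/\p_{F'}^{l+1}$;
\item $l > 2d$;
\item $m \lleq_{\T} l$.
\end{enumerate}
Then $m$ is $l$-admissible for $\T'$, and the following hold.
\begin{enumerate}[(i)]
\item $\Phi$ takes the image of $\T(\tilde F)_m$ onto that of
$\T'(\tilde F')_m$, and induces an isomorphism
\[ \Phi_m \colon \T(F)/\T(F)_m \longrightarrow \T'(F')/\T'(F')_m. \]
It matches the images of $\T(F)_r$ and $\T'(F')_r$ for all real $r \in [0, m]$.

\item If $\Phi_m$ is so defined for two tori $\T_1$ and $\T_2$, it intertwines
each homomorphism $\T_1 \to \T_2$ with its transfer $\T_1' \to \T_2'$.

\item There is a unique isomorphism of group schemes
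$\phi_m \colon \mcT^{\ft}_{[m]} \to \mcT'^{\ft}_{[m]}$ that agrees with $\Phi$
on $\mO_{\tilde F}/\p_{\tilde F}^m$-points. The following diagram, whose right
horizontal arrows are the Kottwitz homomorphisms, commutes:
\[
\xymatrix{
\mcT^{\ft}(\mO_F/\p_F^m) \ar[r] \ar[d]_{\phi_m} &
\T(F)/\T(F)_m \ar[r] \ar[d]_{\Phi_m} & X_{I_F} \ar@{=}[d] \\
\mcT'^{\ft}(\mO_{F'}/\p_{F'}^m) \ar[r] & \T'(F')/\T'(F')_m \ar[r] & X_{I_{F'}}.
}
\]
If $\T(\tilde F)^{\naive}_r \subset \T(\tilde F)_m$ for some
$0 < r \lleq_{\T} l$, then $\Phi_m$ is the congruent isomorphism and $\phi_m$
the Chai--Yu isomorphism of \cite[Definition 3.1.3]{AV24}. In particular, if
$m + 3h \lleq_{\T} l$, they are the isomorphisms of \cite[Theorem 1.2.1]{AV24}
and \cite[Theorem 8.5]{CY01}.

\item If $F$ and $F'$ are local fields, the local Langlands correspondence gives
a commutative diagram
\[
\xymatrix{
\Hom(\T(F)/\T(F)_m, \CC^\times) \ar@{^{(}->}[r] \ar[d]_{\Phi_m} &
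H^1(W_F/I_F^l, \hat\T) \ar[d]^{\Del_l} \\
\Hom(\T'(F')/\T'(F')_m, \CC^\times) \ar@{^{(}->}[r] &
H^1(W_{F'}/I_{F'}^l, \hat\T').
}
\]
\end{enumerate}
\end{thm}

The next result shows that admissibility cannot be dispensed with, that it is
automatic in case (c), and that it is a linear inequality in case (b).

\begin{pro} \label{pro: admissible}
Let $\T$ be a torus over $F$ such that $I_F^l$ acts trivially on $X$.
\begin{enumerate}[(i)]
\item If $F$ is a local field, then $m$ is $l$-admissible if and only if, for
every finite unramified $E/F$, the parameters of all characters of
$\T(E)/\T(E)_m$ lie in $H^1(W_E/I_E^l, \hat\T)$.
\item If $m \lleq_{\T} l$, then $m$ is $l$-admissible. If $m$ is $l$-admissible,
then $m \leq l - \gamma(\T)$.
\item If $l > 2d$, then $m$ is $l$-admissible if and only if
$m \leq l - \gamma(\T)$, and in \textup{(i)} it suffices to take $E = F$.
\end{enumerate}
\end{pro}

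Thus, for local fields and $l > 2d$, the conclusions of Theorem \ref{thm: main}
hold if and only if $m \leq l - \gamma(\T)$. For larger $m$, only some of the
characters of $\T(F)/\T(F)_m$ have a transfer. These are covered by the
following theorem, in which the level $r$ bears no relation to $l$.

\begin{thm} \label{thm: depth}
Let $(F, \T) \leftrightarrow_l (F', \T')$, with $l > 2d$. Then $\Phi$ restricts
to an isomorphism
\[ \T(F)/\T(F)^{(l)} \longrightarrow \T'(F')/\T'(F')^{(l)} \]
that matches the images of $\T(F)_r$ and $\T'(F')_r$ for every real $r \geq 0$.
For local fields, this isomorphism is dual to
$\Del_l \colon H^1(W_F/I_F^l, \hat\T) \cong H^1(W_{F'}/I_{F'}^l, \hat\T')$.
Hence, if the parameters of $\chi$ and $\chi'$ correspond under $\Del_l$, then
$\chi$ is trivial on $\T(F)_r$ exactly when $\chi'$ is trivial on $\T'(F')_r$.
\end{thm}

\begin{remark}
\begin{enumerate}[(i)]
\item One case remains open: we do not know whether Theorem \ref{thm: main}
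holds when (a), (b) and (c) all fail. By (a), at most one unit of closeness is
at stake. Note that (a) is automatic if the residue characteristic $p > 0$ lies
in both $\p_F^{l+1}$ and $\p_{F'}^{l+1}$, since the two rings are then truncated
polynomial rings over the residue field.
\item The definition of a congruent isomorphism in \cite{AV24} requires an $r$
as in Theorem \ref{thm: main}(iii), and in our range there need not be one. This
is why we characterize $\Phi_m$ by means of norms.
\end{enumerate}
\end{remark}

\subsection{The case of induced tori}

For $\T = \Res_{E/F} \GG_m$, formula \eqref{eqn: norm onto} below gives
$\T(F)^{(l)} = U_E^{\psi_{E/F}(l)}$. So $m$ is $l$-admissible exactly when
$m \leq \psi_{E/F}(l)/e(E/F)$. Taking $E = L$, we see that $m \lleq_{\T} l$ is
the best condition that can be stated in terms of the splitting field alone.

For an individual torus the admissible range can be larger. If $F = \QQ_2$ and
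$E = F(2^{1/4})$, then $\psi_{E/F}(l) = 4l - 8$ and $\psi_{L/F}(l) = 8l - 17$,
so $m = l - 2$ is admissible although $m \lleq_{\T} l$ fails. The gain is not
bounded. Let $E_1$ and $E_2$ be cyclic of degree $p$, with a totally ramified
compositum of degree $p^2$ that has a single ramification break $b$. For
$\Res_{E_1/F} \GG_m \times \Res_{E_2/F} \GG_m$ the two conditions read
$m \leq l - (1 - p^{-1})b$ and $m \leq l - (1 - p^{-2})b$.

\subsection{Relation to earlier work}

Split tori are covered by \cite{Del84} and \cite{Kaz86}. For weakly induced
tori, case (c) of Theorem \ref{thm: main} is due to Aubert and Varma. The
relation between the depths of characters and of parameters for induced tori is
due to Mishra and Pattanayak (\cite{MP19}).

For local fields, Mishra's preprint \cite{Mis25} states an isomorphism
$\T(F)/\T(F)_r \cong \T'(F')/\T'(F')_r$, for real $r$, deduced from the
Langlands correspondence. Its hypothesis is that
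$\varphi_{E/F}(e(E/F) r) \leq l$ for all $E$ such that $\Res_{E/F} \GG_m$ maps
to $\T$. Since $L$ is such a field, this forces $r \lleq_{\T} l$. That statement
concerns groups of points rather than models, and we do not use it. For N\'eron
models, the bound with $3h$ is the one used in \cite{Gan19} and, recently, in
\cite{Gan26}.

\subsection{The method}

Over $\tilde F$, every point of a torus is a norm from the splitting field. This
fact underlies Kottwitz's homomorphism, and was applied to close fields in
\cite{Gan22} and \cite[Proposition 3.3.1]{AV24}. Using the kernel of the norm as
well, one obtains $\Phi$ at once. The difficulty is to show that $\Phi$ respects
congruence subgroups, which are defined through the N\'eron model.

Chai and Yu follow the smoothening process step by step, and lose precision in
doing so. We do not use that process. We lift $\mcT^{\ft}_{[l]}$ to a smooth
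scheme over $\mO_{F'}$, ignoring the group law, and lift the characters of $\T$
to functions on it. This gives a morphism to $\T'$, defined over $L'$. A variant
of Krasner's lemma shows that it is close to $\Phi$ at every point, and its
constant coefficient in a basis of $L'/F'$ turns out to be $\phi_m$. The error
is measured in the logarithmic self-product of $\mO_L$ over $\mO_F$, a ring
familiar from logarithmic ramification theory (cf.\ \cite{AS02}).

\subsection{Plan of the paper}

Section \ref{sec: review} collects known facts. Section \ref{sec: norm}
constructs $\Phi$ and compares it with the Langlands correspondence.
Section \ref{sec: algebraic}, the core of the paper, constructs $\phi_m$.
Section \ref{sec: filtration} treats the minimal congruent filtration, and
Section \ref{sec: proofs} deduces the results stated above.

\section{Notation and known results} \label{sec: review}

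\subsection{Fields and norms}

We write $\val_E$ for the normalized valuation of a field $E$, and $\varpi$ for
a uniformizer of $F$. An extension of $F$ is \emph{at most $l$-ramified} if
$I_F^l$ acts trivially on it. Let $L/F$ be finite, Galois and at most
$l$-ramified, and define $e$, $\delta$ and $n$ as in
Subsection \ref{subsec: precise}. For the equalities
$\psi_{L/F}(l) = el - \delta$ and $I_F^l = I_L^n$, and the inequality
$n \geq l$, see \cite[Remark 2.1.1]{AV24}. We also have
\begin{equation} \label{eqn: norm onto}
N_{L/F}(U_L^n) = U_F^l.
\end{equation}
For complete fields this is in \cite[Chapter V, Sections 2 and 6]{Ser79}. In
general the left side is therefore dense in the right side, and it is open
because the norm is a smooth morphism and $F$ is Henselian.

\subsection{Deligne's theory} \label{subsec: Deligne}

Let $F \leftrightarrow_l F'$. We use the following facts from
\cite[Theorem 2.8 and Sections 3.4, 3.5]{Del84}; see \cite[Section 2.2]{AV24}
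for the Henselian case.

\begin{enumerate}
\item[(D1)] Each finitely ramified, at most $l$-ramified extension $E/F$ has a
counterpart $E'/F'$, with $E \leftrightarrow_{\psi_{E/F}(l)} E'$. This is
transitive in towers, and compatible with lowering $l$. It gives an isomorphism
\[ E^\times/U_E^{\psi_{E/F}(l)} \cong E'^\times/U_{E'}^{\psi_{E/F}(l)} \]
that is compatible with inclusions of fields and with Galois actions. We write
$a \sim a'$ if $a \in E^\times$ and $a' \in E'^\times$ have matching images, and
likewise for elements of $X \otimes E^\times$ and $X \otimes E'^\times$.

\item[(D2)] If $L/F$ is as above and totally ramified, then
$\Tr_n L \cong \Tr_n L'$ is the truncation of an isomorphism
$\iota \colon \Tr_{el} L \to \Tr_{el} L'$ over $\Tr_l F = \Tr_l F'$.
\end{enumerate}

Thus $\iota$ gives a ring isomorphism $\mO_L/\p_L^{el} \to \mO_{L'}/\p_{L'}^{el}$
and a compatible group isomorphism $L^\times/U_L^{el} \to L'^\times/U_{L'}^{el}$,
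both extending those for $F$ and $F'$. It depends on a choice, and its Galois
equivariance is known only at level $n$.

For a uniformizer $x$ of $L$, put
$P_x(Z) = \prod_{g \in \Gal(L/F)} (Z - g(x)/x) \in \mO_L[Z]$.

\begin{lm} \label{lm: polynomial}
In the setting of \textup{(D2)}, let $x' \in L'^\times$ lift $\iota(x)$. Then
$\iota$ takes $P_x$ to $P_{x'}$ modulo $\p_{L'}^{el}$. Moreover, $a \sim a'$
implies $N_{L/F}(a) \sim N_{L'/F'}(a')$.
\end{lm}
\begin{proof}
Choose $\varpi' \sim \varpi$. Let $Z^e + \varpi \sum_{i<e} a_i Z^i$ and
$Z^e + \varpi' \sum_{i<e} a_i' Z^i$ be the minimal polynomials of $x$ and $x'$.
The $a_i$ are the coordinates of $-x^e/\varpi$ in the basis $(x^i)$ of $\mO_L$,
so $a_i$ and $a_i'$ match modulo the $l$-th powers of the maximal ideals. Now
\[ P_x(Z) = Z^e + (\varpi/x^e) \sum_{i<e} a_i x^i Z^i, \qquad
N_{L/F}(x) = (-1)^e \varpi a_0. \]
This gives the first assertion, and the second for the pair $(x, x')$. The
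general case follows from \eqref{eqn: norm onto}, since uniformizers generate
$L^\times$.
\end{proof}

\subsection{Models and filtrations of tori} \label{subsec: models}

The group scheme $\mcT^{\ft}$ is smooth and affine, it commutes with unramified
base change, and $\mcT^{\ft}(\mO_F)$ is the maximal bounded subgroup $\T(F)_b$.
Let $\mcT$ be its identity component. By the N\'eron property for $\GG_m$, the
characters of $\T_L$ extend to homomorphisms $\mcT^{\ft}_{\mO_L} \to \GG_m$. In
particular $\mft \subset X \otimes \mO_L$. Since $\p_L^{-\delta}$ contains an
element of trace $1$, it follows that $\mft \subset \Lambda$.

For $M/F$ finite and $i \geq 1$, let $\mcT(\p_M^i)$ be the kernel of
$\mcT(\mO_M) \to \mcT(\mO_M/\p_M^i)$. We stress that it is formed from the model
over $\mO_F$. We have $\T(F)_m = \mcT(\p_F^m)$, and
$\T(F) \cap \mcT(\p_M^i) = \T(F)_{\lceil i/e(M/F) \rceil}$. For
$i \leq i' \leq 2i$ there is an identification
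\begin{equation} \label{eqn: linear}
\mcT(\p_M^i)/\mcT(\p_M^{i'}) = \mft \otimes_{\mO_F} \p_M^i/\p_M^{i'},
\end{equation}
which holds for any smooth affine group scheme and is functorial in it.

The torus $\Res_{L/F} \T_L$ has a smooth model $\mcR$ with connected fibers,
given by $\mcR(B) = X \otimes (\mO_L \otimes_{\mO_F} B)^\times$. By the N\'eron
property, the norm extends to a homomorphism $N \colon \mcR \to \mcT$. Its
differential is $\tr_{L/F} \colon X \otimes \mO_L \to \mft$.

We will often use the following form of \cite[Lemma 8.5.1]{CY01}.

\begin{lm} \label{lm: density}
Let $F$ be strictly Henselian, and let $\mcY = \Spec A$ be smooth over $\mO_F$.
If $f \in A \otimes F$ takes values in $\p_F^i$ on $\mcY(\mO_F)$, then
$f \in \p_F^i A$. In particular, a morphism from $\mcY_{[m]}$ to an affine
scheme is determined by its effect on $\mO_F/\p_F^m$-points.
\end{lm}
\begin{proof}
Suppose $f = \varpi^k f_1$ with $f_1 \in A$ and $k < i$. Every closed point of
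the special fiber lifts to $\mcY(\mO_F)$, so $f_1$ vanishes at it. As the
special fiber is reduced, $f_1 \in \varpi A$, and we may increase $k$.
\end{proof}

We recall the minimal congruent filtration (\cite{Yu15},
\cite[Definition B.10.8]{KP23}), read as in
\cite[proof of Proposition 3.4.4]{AV24}. One has
$\T(F)_r = \T(F) \cap \T(\tilde F)_r$, so assume $F = \tilde F$. Then
$\T(F)_0 = \mcT(\mO_F)$. For $0 < s < 1$, the group $\T(F)_s$ is generated by
$\T(F)_1$ and the elements
\begin{equation} \label{eqn: generators}
N_{E/F}(\lambda \otimes a), \qquad E/F \text{ finite separable}, \quad
\lambda \in X^{\Gamma_E}, \quad a \in E, \quad \val_F(a - 1) \geq s.
\end{equation}
Replacing $a$ by its norm to $E \cap L$, we may take $E \subset L$. The image of
$\T(F)_s$ in the special fiber of $\mcT$ is the group of points of a smooth
closed subgroup $\W_s$. We put $\W_1 = 1$. For an integer $k \geq 1$ and
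$0 < s \leq 1$, the group $\T(F)_{k+s}$ is the $k$-th congruence subgroup of the
dilatation of $\mcT$ along $\W_s$.

The coordinate ring of this dilatation is generated by the $f/\varpi$, where $f$
runs over the ideal of $\W_s$ in $\mcT$. So $\T(F)_{k+s}$ is cut out by the
congruences $f(t) \equiv f(1) \bmod \p_F^{k+1}$ for these $f$. In other words,
it lies between $\T(F)_{k+1}$ and $\T(F)_k$, and under \eqref{eqn: linear}
\begin{equation} \label{eqn: graded}
\T(F)_{k+s}/\T(F)_{k+1} = \Lie \W_s \otimes \p_F^k/\p_F^{k+1}.
\end{equation}

\subsection{The local Langlands correspondence for tori} \label{subsec: LLC}

Let $F$ be a local field. The correspondence
$\Hom_{\mathrm{cts}}(\T(F), \CC^\times) \cong H^1(W_F, \hat\T)$ is functorial in
$\T$, compatible with restriction of scalars and Shapiro's lemma, and given by
class field theory for split tori (\cite{Lan97}, \cite{Yu09}). So for $E/F$
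finite separable, composing a character with $N_{E/F}$ restricts its parameter
to $W_E$, while restricting a character from $\T(E)$ to $\T(F)$ corestricts its
parameter. The reciprocity map sends $I_F^l$ onto $U_F^l$. By
\cite[Proposition 3.6.1]{Del84}, it is compatible with Deligne's isomorphisms
for $W_F/I_F^l$ and $F^\times/U_F^l$.

\section{The norm isomorphism} \label{sec: norm}

\subsection{The subgroup $\T(F)^{(l)}$}

Let $\T$ be at most $l$-ramified. By \eqref{eqn: norm onto}, $\T(F)^{(l)}$ does
not change if $L$ is replaced by a larger finite Galois extension that is at
most $l$-ramified. It is therefore functorial in $\T$. It is open, since the
norm $\Res_{L/F} \T_L \to \T$ is smooth.

For $E \subset \tilde F$, the algebra $L \otimes_F E$ is a product of copies of
$LE$. Hence $\T(F)^{(l)} \subset \T(E)^{(l)}$, and $\Lambda$ commutes with base
change to $E$, so that $\gamma(\T_E) = \gamma(\T)$. Moreover,
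$\T(\tilde F)^{(l)}$ is the union of the $\T(E)^{(l)}$ with $E/F$ finite
unramified. We put
\[ m_0 = \lfloor n/e \rfloor, \qquad j = n - e + 1 = e(l - d), \]
so that $m_0 = \lceil j/e \rceil \leq l$. If $l > 2d$, then $2j > el$ and
$2m_0 > l$.

\begin{lm} \label{lm: norm subgroup}
We have $\T(F)^{(l)} \subset \T(F)_{m_0}$. If $l > 2d$, then
$\T(F)_l \subset \T(F)^{(l)}$, and \eqref{eqn: linear} identifies
$\T(F)^{(l)}/\T(F)_l$ with $\p_F^l \Lambda/\p_F^l \mft$.
\end{lm}
\begin{proof}
The first assertion holds because
$X \otimes U_L^n \subset \mcR(\mO_F)$ is trivial modulo $\p_F^{m_0}$. Let
$l > 2d$, and apply \eqref{eqn: linear} to $N \colon \mcR \to \mcT$, with
$i = m_0$ and $i' = l + 1$. The image of $\T(F)^{(l)}$ is that of
$\tr_{L/F}(X \otimes \p_L^n) = \p_F^l \Lambda$, which contains $\p_F^l \mft$.
So $\T(F)_l \subset \T(F)^{(l)} \T(F)_{l+1}$. The same argument applies to each
$i \geq l$ in place of $l$, and $\T(F)^{(i)} \subset \T(F)^{(l)}$. Thus
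$\T(F)_l \subset \T(F)^{(l)} \T(F)_i$ for all $i$, and we conclude because
$\T(F)^{(l)}$ is open.
\end{proof}

\subsection{Construction and first properties}

\begin{pro} \label{pro: Phi}
Let $(F, \T) \leftrightarrow_l (F', \T')$, with $F$ strictly Henselian. There is
a unique isomorphism
$\Phi \colon \T(F)/\T(F)^{(l)} \to \T'(F')/\T'(F')^{(l)}$ that takes
$N_{L/F}(u)$ to $N_{L'/F'}(u')$ whenever $u \sim u'$. Moreover:
\begin{enumerate}[(i)]
\item $\Phi$ is functorial in $\T$;
\item $\Phi$ commutes with the Kottwitz homomorphisms;
\item if $t' \in \Phi(t)$, then $t \sim t'$ in $\T(L)$ and $\T'(L')$. Hence
$\Phi$ matches $\T(F)_b$ with $\T'(F')_b$, and for $0 < r \lleq_{\T} l$ it
induces the standard isomorphism
$\T(F)/\T(F)^{\naive}_r \to \T'(F')/\T'(F')^{\naive}_r$ of \cite{AV24}.
\end{enumerate}
\end{pro}
\begin{proof}
Let $G = \Gal(L/F)$. The Brauer groups of the finite extensions of $F$ vanish,
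so $L^\times$, and hence $X \otimes L^\times$, is cohomologically trivial for
$G$ (\cite[Chapter X, Section 7 and Chapter IX, Section 5]{Ser79}). Therefore
the norm identifies the coinvariants $(X \otimes L^\times)_G$ with $\T(F)$, and
\[ (X \otimes L^\times/U_L^n)_G \cong \T(F)/\T(F)^{(l)}. \]
By (D1), the left side is identified with its analogue for $F'$. This defines
$\Phi$.

By Lemma \ref{lm: polynomial}, applied over the base $L$, enlarging $L$ does not
change $\Phi$. So we may use one splitting field for two tori, which gives (i).
The Kottwitz homomorphism sends $N_{L/F}(u)$ to the class of $\val_L(u) \in X$
(\cite[Lemma 11.1.4]{KP23}), which gives (ii). The first assertion of (iii)
holds because $\sim$ is $G$-equivariant. The rest follows, since $\T(F)_b$ and
$\T(F)^{\naive}_r$ are the intersections of $\T(F)$ with
$X \otimes \mO_L^\times$ and $X \otimes U_L^{\lceil er \rceil}$.
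\end{proof}

For general $F$, we write $\Phi$ for the isomorphism attached to $\tilde F$. By
(D1), applied to the Galois extension $L\tilde F/F$, it is equivariant for
$\Gal(\tilde F/F) = \Gal(\tilde F'/F')$.

\subsection{Comparison with the Langlands correspondence}

Here $F$ and $F'$ are local fields.

\begin{lm} \label{lm: inflated}
The parameter of a character $\chi$ of $\T(F)$ lies in
$H^1(W_F/I_F^l, \hat\T)$ if and only if $\chi$ is trivial on $\T(F)^{(l)}$.
\end{lm}
\begin{proof}
By inflation and restriction, the first condition says that the parameter is
trivial on $I_F^l = I_L^n \subset W_L$. Its restriction to $W_L$ is the
parameter of $\chi \circ N_{L/F}$. By class field theory, this is trivial on
$I_L^n$ exactly when $\chi \circ N_{L/F}$ is trivial on $X \otimes U_L^n$.
\end{proof}

\begin{pro} \label{pro: LLC}
Let $H \supset \T(\tilde F)^{(l)}$ and $H' \supset \T'(\tilde F')^{(l)}$ be
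subgroups that correspond under $\Phi$. Let $\chi$ be a character of $\T(F)$
that is trivial on $\T(F) \cap H$, with parameter $\varphi$, and let $\chi'$
have parameter $\Del_l(\varphi)$. If $t \in \T(F)$ and $t' \in \T'(F')$ satisfy
$\Phi(tH) = t'H'$, then $\chi'(t') = \chi(t)$.
\end{pro}
\begin{proof}
Note that $\Del_l(\varphi)$ is defined, by Lemma \ref{lm: inflated}. Write $t'$
as the norm of some $u' \in \T'(L'\tilde F')$, and choose $u \sim u'$. Choose a
finite unramified $E/F$ such that $M = LE$ is totally ramified over $E$,
$u \in \T(M)$ and $u' \in \T'(M')$. Then $t' = N_{M'/E'}(u')$ and
$N_{M/E}(u) \in tH$.

Extend $\chi$ to a character $\chi_E$ of the discrete group
$\T(E)/(\T(E) \cap H)$. Its parameter $\varphi_E$ lies in
$H^1(W_E/I_E^l, \hat\T)$ by Lemma \ref{lm: inflated}. Let $\chi_E'$ be the
character of $\T'(E')$ with parameter $\Del_l(\varphi_E)$. Since $\Del_l$
commutes with corestriction, $\chi_E'$ extends $\chi'$. Since it commutes with
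restriction, $\chi_E \circ N_{M/E}$ and $\chi_E' \circ N_{M'/E'}$ have matching
parameters. These are characters of split tori, so they agree on $u$ and $u'$ by
Deligne's compatibility with class field theory. Thus
\[ \chi'(t') = \chi_E'(N_{M'/E'}(u')) = \chi_E(N_{M/E}(u)) = \chi(t).
\qedhere \]
\end{proof}

\section{The norm isomorphism and N\'eron models} \label{sec: algebraic}

In this section and the next, $(F, \T) \leftrightarrow_l (F', \T')$ and $F$ is
strictly Henselian. Thus $L/F$ is totally ramified, with Galois group $G$ of
order $e$. We fix $\iota$ as in (D2).

\subsection{The failure of $\iota$ to be equivariant}

We view $L \otimes_F L$ as an $L$-algebra through the second factor, and
identify it with $\prod_{g \in G} L$ by $a \otimes b \mapsto (g(a)b)_g$. Define
a subring and an ideal of it by
\[ \mcS = \sum_{i \in \ZZ} \p_L^i \otimes \p_L^{-i}, \qquad
\mfb = \p_L^n \mcS. \]
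The $i$-th summand depends only on $i$ modulo $e$. Let $x$ be any uniformizer of
$L$, and let $\xi = x \otimes x^{-1}$, with components $\xi_g = g(x)/x$. Since
$\p_L^i$ is spanned over $\mO_F$ by the $x^k$ with $k \geq i$, we have
$\mcS = \mO_L[\xi]$. As $\mfb$ lies in the Jacobson radical of $\mcS$, the set
$1 + \mfb$ is a group.

For $a \in L^\times$, the element $a \otimes a^{-1}$ is a unit of $\mcS$. Hence
$\mfb = (\p_L^n \otimes 1)\mcS$. Also $\mcS \subset \mO_L \otimes \p_L^{1-e}$,
as one sees by taking $0 \leq i < e$. Therefore
\begin{equation} \label{eqn: b}
\p_L^n \otimes 1 \subset \mfb, \qquad
\mfb \subset \p_L^n \otimes \p_L^{1-e}, \qquad
\mfb \subset \mO_L \otimes \p_L^j.
\end{equation}
The derivative of $P_x$ has valuation $\delta$ at each root $\xi_g$. So Lagrange
interpolation gives $\prod_G \p_L^\delta \subset \mO_L[\xi]$, and, as
$n + \delta = el$,
\begin{equation} \label{eqn: conductor}
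\textstyle\prod_G U_L^{el} \subset 1 + \mfb.
\end{equation}

\begin{lm} \label{lm: roots}
Let $\eta_g \in \mO_L$, for $g \in G$, satisfy
$\eta_g \equiv \xi_g \bmod \p_L^n$ and
$\prod_g (Z - \eta_g) \equiv P_x(Z) \bmod \p_L^{el}$. Then
$(\eta_g/\xi_g)_g \in 1 + \mfb$.
\end{lm}
\begin{proof}
Write $\prod_{g} (Y + 1 - \xi_g) = \sum_{k \geq 1} c_k Y^k$. Since $L/F$ is at
most $l$-ramified, $\val_L(1 - \xi_g) \leq n - 1$ for $g \neq 1$. Hence
\[ \val_L(c_1) = \delta, \qquad \val_L(c_k) \geq \delta - (k-1)(n-1), \]
so that $c_1 x^n$ has valuation $el$, and $c_k x^{nk}$ has larger valuation for
$k \geq 2$. From $\xi_{g_1}/\xi_g = g(\xi_{g^{-1}g_1})$ we get the identity
\[ P_x(\xi(1 + Y)) = \xi^e \sum_{k \geq 1} (c_k \otimes 1) Y^k
\quad \text{in } \mcS[Y], \]
and $c_k \otimes 1 \in c_k \mcS^\times$. Write
$Q(Z) := \prod_g (Z - \eta_g) = P_x(Z) + x^{el} Q_1(Z)$, with
$Q_1 \in \mO_L[Z]$. Substituting $Y = x^n w$, we obtain
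\[ x^{-el} Q(\xi(1 + x^n w)) = \epsilon w + Q_1(\xi) + x Q_2(w), \]
with $\epsilon \in \mcS^\times$ and $Q_2 \in \mcS[w]$. The ring $\mcS$ is finite
over the Henselian ring $\mO_L$, so by Hensel's lemma the right side vanishes at
some $w \in \mcS$. For each $g$, the element $\xi_g(1 + x^n w_g)$ is then a root
of $Q$ congruent to $\xi_g$ modulo $\p_L^n$. The $\xi_g$ are pairwise distinct
modulo $\p_L^n$, so this root is $\eta_g$. Thus
$(\eta_g/\xi_g)_g = 1 + x^n w$.
\end{proof}

\begin{cor} \label{cor: defect}
Let $a \in L^\times$ and $a' \in L'^\times$ satisfy $a \sim a'$, and let
$b_g \in L'^\times$ lift $\iota(g(a))$ for $g \in G$. Then
$(b_g/g(a'))_g \in 1 + \mfb'$.
\end{cor}
\begin{proof}
By \eqref{eqn: b} and \eqref{eqn: conductor}, the class of $(b_g/g(a'))_g$
modulo $1 + \mfb'$ depends only on $a$, and it is multiplicative in $a$. So we
may assume that $a = x$ is a uniformizer, that $a' = x'$ lifts $\iota(x)$, and
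that $b_g = \eta_g x'$, where $\eta_g$ lifts $\iota(\xi_g)$. Then
$\eta_g \equiv g(x')/x' \bmod \p_{L'}^n$ by (D1), and
$\prod_g (Z - \eta_g) \equiv P_{x'}(Z) \bmod \p_{L'}^{el}$ by
Lemma \ref{lm: polynomial}. Now apply Lemma \ref{lm: roots} to $L'/F'$.
\end{proof}

On $L$-points, the norm $\Res_{L/F} \T_L \to \T$ is the map
\[ N \colon X \otimes (L \otimes_F L)^\times \to X \otimes L^\times, \qquad
\lambda \otimes (w_g)_g \mapsto \sum_g g(\lambda) \otimes w_g. \]
Put $\T(L)^{[l]} = N(X \otimes (1 + \mfb))$. This subgroup of $\T(L)$ contains
$\T(F)^{(l)}$ by \eqref{eqn: b}, and contains $X \otimes U_L^{el}$ by
\eqref{eqn: conductor}.

\begin{cor} \label{cor: pointwise}
Let $t \in \T(F)$ and $t' \in \Phi(t)$. If $z \in X \otimes L'^\times$ lifts
$(1 \otimes \iota)(t)$, then $z \in t' \, \T'(L')^{[l]}$.
\end{cor}
\begin{proof}
By the two inclusions just noted, the choices of $z$ and $t'$ do not matter. The
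assertion is multiplicative in $t$, so we may take
$t = \sum_g g(\lambda) \otimes g(a)$. With $a'$ and $b_g$ as in
Corollary \ref{cor: defect}, take $t' = \sum_g g(\lambda) \otimes g(a')$ and
$z = \sum_g g(\lambda) \otimes b_g$. Then
$z/t' = N(\lambda \otimes (b_g/g(a'))_g)$.
\end{proof}

\subsection{Construction of the isomorphism of models}

\begin{df}
We call $\T$ \emph{$(l,m)$-small} if
$\T(L)^{[l]} \subset \mcT(\p_L^{e(m-1)+1})$.
\end{df}

This implies $\T(F)^{(l)} \subset \T(F)_m$. The exponent $e(m-1)+1$ is the least
one with this consequence, and using it in place of $em$ is what avoids a loss
of precision.

Fix a uniformizer $x'$ of $L'$, and let $\rho \colon L' \to F'$ be the
coefficient of $1$ in the basis $1, x', \dots, x'^{e-1}$. For all $i \in \ZZ$,
\begin{equation} \label{eqn: rho}
\rho(\p_{L'}^i) = \p_{F'}^{\lceil i/e \rceil}.
\end{equation}

\begin{pro} \label{pro: regular}
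Suppose that $m \leq l$ and that $\T'$ is $(l,m)$-small. There exist a smooth
affine $\mO_{F'}$-scheme $\mcY$ with $\mcY_{[l]} = \mcT^{\ft}_{[l]}$, a morphism
$\tau \colon \mcY_{\mO_{L'}} \to \mcT'^{\ft}_{\mO_{L'}}$, and a homomorphism
$\phi_m \colon \mcT^{\ft}_{[m]} \to \mcT'^{\ft}_{[m]}$, with the following
properties. Here $t \in \T(F)_b$ and $t' \in \Phi(t)$.
\begin{enumerate}[(i)]
\item If $y \in \mcY(\mO_{F'})$ has the same reduction as $t$ in $\mcY_{[l]}$,
then $\tau(y) \in t' \, \T'(L')^{[l]}$.
\item $\phi_m$ takes the reduction of $t$ to that of $t'$.
\item $\tau$ and $\phi_m$ agree on special fibers.
\end{enumerate}
\end{pro}
\begin{proof}
Let $A$ be the coordinate ring of $\mcT^{\ft}$. A smooth algebra lifts along any
surjection of base rings (\cite[Tag 07M8]{Stacks}). So there is a smooth
$\mO_{F'}$-algebra $A'$ with $A'/\p_{F'}^l A' = A/\p_F^l A$. Together with
$\iota$, this identifies $A \otimes \mO_L/\p_L^{el}$ with
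$A' \otimes \mO_{L'}/\p_{L'}^{el}$.

The elements $\chi_k$ of a basis of $X^*(\T)$ are units of $A \otimes \mO_L$.
Lift their images to elements $\chi_k'$ of $A' \otimes \mO_{L'}$. The norms of
the $\chi_k'$ to $A'$ are units modulo $\p_{F'}^l$. After inverting them, which
does not change $A'/\p_{F'}^l A'$, we may assume that the $\chi_k'$ are units.
Let $\mcY = \Spec A'$, and let $\tau \colon \mcY_{L'} \to \T'_{L'}$ be the
morphism with coordinates $\chi_k'$.

By smoothness, each $y \in \mcY(\mO_{F'})$ has the same reduction as some
$t \in \T(F)_b$, and conversely. For such a pair, $\tau(y)$ lifts
$(1 \otimes \iota)(t)$. So (i) follows from Corollary \ref{cor: pointwise}.

Let $f$ be a regular function on $\mcT'^{\ft}$, and write
\[ \tau^* f = \sum_{i=0}^{e-1} f_i \otimes x'^i, \qquad f_i \in A' \otimes F'. \]
Let $y, t, t'$ be as above. We have $t' \in \mcT'^{\ft}(\mO_{F'})$ by
Proposition \ref{pro: Phi}(iii). By (i) and smallness, $\tau(y)$ lies in
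$\mcT'^{\ft}(\mO_{L'})$, and
\[ \sum_i f_i(y) x'^i \equiv f(t') \mod \p_{L'}^{e(m-1)+1}. \]
In particular, each $f_i(y)$ is integral. So $f_i \in A'$ by
Lemma \ref{lm: density}, which means that $\tau$ extends over $\mO_{L'}$.
Applying $\rho$ and using \eqref{eqn: rho}, we find
\begin{equation} \label{eqn: f0}
f_0(y) \equiv f(t') \mod \p_{F'}^m.
\end{equation}
Consider the $\mO_{F'}$-linear map that sends $f$ to the class of $f_0$ in
$A'/\p_{F'}^m A' = A/\p_F^m A$. By \eqref{eqn: f0} and Lemma \ref{lm: density},
it is a ring homomorphism. It defines a morphism $\phi_m$ satisfying (ii) and
(iii). By (ii), $\phi_m$ is multiplicative on $\mO_F/\p_F^m$-points. So it is a
homomorphism, by Lemma \ref{lm: density} applied to
$\mcT^{\ft} \times \mcT^{\ft}$.
\end{proof}

\begin{cor} \label{cor: isomorphism}
Suppose that $m \leq l$, that one of $\T$ and $\T'$ is $(l,m)$-small, and that
the other is $(l,1)$-small. Then $m$ is $l$-admissible for both, and $\Phi$
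matches $\T(F)_m$ with $\T'(F')_m$. There is a unique isomorphism
$\phi_m \colon \mcT^{\ft}_{[m]} \to \mcT'^{\ft}_{[m]}$ that agrees with $\Phi$
on points.
\end{cor}
\begin{proof}
By symmetry, assume that $\T'$ is $(l,m)$-small. Proposition \ref{pro: regular}
gives $\phi_m$. With the two fields exchanged, it also gives a morphism of
special fibers in the other direction. By (ii) of that proposition, this
morphism is inverse to the special fiber of $\phi_m$ on points, and hence as a
morphism. Both schemes are affine and flat over the Artinian ring
$\mO_F/\p_F^m$, so $\phi_m$ is an isomorphism. It is unique by
Lemma \ref{lm: density}. It follows that the surjection
$\T(F)_b \to \T'(F')_b/\T'(F')_m$ defined by $\Phi$ has kernel $\T(F)_m$. This
kernel contains $\T(F)^{(l)}$, which gives the remaining assertions.
\end{proof}

\subsection{Verifying smallness}

Suppose $j \geq 1$. By \eqref{eqn: b} we have
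$X \otimes (1 + \mfb) \subset \mcR(\p_L^j)$, so
$\T(L)^{[l]} \subset \mcT(\p_L^j)$. Applying \eqref{eqn: linear} to
$N \colon \mcR \to \mcT$ and using \eqref{eqn: b} again, we see that
\begin{equation} \label{eqn: first order}
\text{the image of } \T(L)^{[l]} \text{ in } \mft \otimes \p_L^j/\p_L^{2j}
\text{ is represented by elements of } \p_F^l \Lambda \otimes \p_L^{1-e}.
\end{equation}

\begin{lm} \label{lm: small}
\begin{enumerate}[(i)]
\item If $m \lleq_{\T} l$, then $\T$ is $(l,m)$-small.
\item If $l > 2d$ and $m \leq l - \gamma(\T)$, then $\T$ is $(l,m)$-small.
\item If $m$ is $l$-admissible, then $\T$ is $(l+1,m)$-small and
$m \leq l - \gamma(\T)$.
\end{enumerate}
\end{lm}
\begin{proof}
In (i) we have $n \geq em$, so $j \geq e(m-1) + 1$. In (ii) we have
$2j > el \geq e(m-1) + 1$, and
$\p_F^l \Lambda \otimes \p_L^{1-e} \subset \mft \otimes \p_L^{e(m-1)+1}$. So
(ii) follows from \eqref{eqn: first order}.

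For (iii), consider the affine space over $\mO_F$ attached to the module
$\p_L^n$, and let $\mathcal{U}$ be the open subscheme of points $w$ such that
$1 + w$ is invertible. It is smooth and affine, with
$\mathcal{U}(\mO_F) = \p_L^n$ and $\mathcal{U}(\mO_L) = \p_L^n \otimes \mO_L$.
For $\lambda \in X$, let $\nu_\lambda \colon \mathcal{U} \to \mcT$ be the
morphism $w \mapsto N(\lambda \otimes (1 + w))$. By admissibility it takes
$\mathcal{U}(\mO_F)$ into $\T(F)_m$. By Lemma \ref{lm: density}, its reduction
modulo $\p_F^m$ is the constant morphism with value $1$.

Hence $\nu_\lambda$ takes $\p_L^n \otimes \mO_L$ into $\mcT(\p_L^{em})$. The
analogue of $\mfb$ at level $l + 1$ is $\varpi\mfb$, which lies in
$\p_L^n \otimes \mO_L$ by \eqref{eqn: b}. So $\T$ is $(l+1,m)$-small. Further,
the differential of $\nu_\lambda$ at $0$ vanishes modulo $\p_F^m$. As $\lambda$
varies, this gives $\p_F^l \Lambda \subset \p_F^m \mft$.
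\end{proof}

\section{The minimal congruent filtration} \label{sec: filtration}

\subsection{Levels up to $m$}

\begin{pro} \label{pro: low levels}
Suppose that the conclusions of Corollary \ref{cor: isomorphism} hold for $m$.
Then $\Phi$ matches $\T(F)_r$ with $\T'(F')_r$ for $0 \leq r \leq m$, and
$\phi_m$ takes $\W_s$ to $\W_s'$ for $0 < s \leq 1$.
\end{pro}
\begin{proof}
For integral $r$, use that $\phi_m$ is an isomorphism of group schemes. Let
$0 < s < 1$, and take a generator $N_{E/F}(\lambda \otimes a)$ as in
\eqref{eqn: generators}, with $E \subset L$. Write $a = N_{L/E}(b)$, choose
$b' \sim b$, and put $a' = N_{L'/E'}(b')$. The generator equals
$N_{L/F}(\lambda \otimes b)$, so $\Phi$ takes it to
$N_{E'/F'}(\lambda \otimes a')$.

By Lemma \ref{lm: polynomial}, $a \sim a'$. So $a' = a_1' a_2'$, with
$\val_{F'}(a_1' - 1) \geq s$ and $a_2' \in U_{E'}^{\psi_{E/F}(l)}$. The first
factor contributes an element of $\T'(F')_s$. By \eqref{eqn: norm onto}, the
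second contributes an element of $\T'(F')^{(l)} \subset \T'(F')_1$. Hence $\Phi$
takes $\T(F)_s$ into $\T'(F')_s$, and onto it by symmetry. Since $\W_s$ and
$\W_s'$ are reduced, $\phi_m$ matches them.

Finally, let $r = k + s$ with $1 \leq k \leq m - 1$. On
$\T(F)_k/\T(F)_{k+1}$, the map $\phi_m$ is given by the differential of its
special fiber. This takes $\Lie \W_s$ to $\Lie \W_s'$, and we conclude by
\eqref{eqn: graded}.
\end{proof}

\subsection{Arbitrary levels}

\begin{pro} \label{pro: all levels}
If $l > 2d$, then $\Phi$ matches $\T(F)_r \T(F)^{(l)}$ with
$\T'(F')_r \T'(F')^{(l)}$ for every $r \geq 0$.
\end{pro}
\begin{proof}
Both tori are $(l, m_0)$-small by Lemma \ref{lm: small}(i). So the case
$r \leq m_0$ follows from Proposition \ref{pro: low levels}. The case $r \geq l$
is trivial by Lemma \ref{lm: norm subgroup}. In the remaining case, write
$r = k + s$ with $0 < s \leq 1$ and $k$ an integer, $m_0 \leq k \leq l - 1$. Let
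$t \in \T(F)_r$ and $t' \in \Phi(t)$. By symmetry, it suffices to show that
$t' \in \T'(F')_r \T'(F')^{(l)}$.

Take $\mcY$, $\tau$ and $\phi_{m_0}$ from Proposition \ref{pro: regular}. Let
$y, y_0 \in \mcY(\mO_{F'})$ have the same reductions in $\mcY_{[l]}$ as $t$ and
$1$. They agree modulo $\p_{F'}^k$. Since $k + 1 \leq l$, \eqref{eqn: graded}
shows that modulo $\p_{F'}^{k+1}$ they differ by a tangent vector in
$\Lie \W_s \otimes \p_{F'}^k/\p_{F'}^{k+1}$. The special fiber of $\tau$ is that
of $\phi_{m_0}$, which takes $\W_s$ to $\W_s'$. Therefore $\tau(y)/\tau(y_0)$
lies in $\mcT'(\p_{L'}^{ek})$, and its class modulo $\mcT'(\p_{L'}^{ek+1})$ lies
in $\Lie \W_s' \otimes \p_{L'}^{ek}/\p_{L'}^{ek+1}$. As $L'$ and $F'$ have the
same residue field, \eqref{eqn: graded} gives an element $t'' \in \T'(F')_r$
with the same class.

By Proposition \ref{pro: regular}(i), $\tau(y)/\tau(y_0)$ lies in
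$t' \, \T'(L')^{[l]}$. Hence
\[ t'/t'' \in \T'(F') \cap \big( \T'(L')^{[l]} \, \mcT'(\p_{L'}^{ek+1}) \big). \]
We have $j \leq ek + 1 \leq 2j$. So $t'/t''$ lies in
$\T'(F') \cap \mcT'(\p_{L'}^j) = \T'(F')_{m_0}$. Let
$v \in \p_{F'}^{m_0} \mft'$ represent its class modulo $\T'(F')_{k+1}$. By
\eqref{eqn: first order},
\[ v \otimes 1 \in \p_{F'}^l \Lambda' \otimes \p_{L'}^{1-e}
+ \mft' \otimes \p_{L'}^{ek+1}. \]
Applying $1 \otimes \rho$ and using \eqref{eqn: rho}, we get
$v \in \p_{F'}^l \Lambda' + \p_{F'}^{k+1} \mft'$. By
Lemma \ref{lm: norm subgroup}, this says that
$t'/t'' \in \T'(F')^{(l)} \T'(F')_{k+1}$. Since $k + 1 \geq r$, we are done.
\end{proof}

\section{Assembling the proofs} \label{sec: proofs}

We return to general $F$, apply Sections \ref{sec: algebraic} and
\ref{sec: filtration} over $\tilde F$, and write $\Sigma = \Gal(\tilde F/F)$.
Recall that $H^1(\Sigma, \T(\tilde F)_m) = 0$ for all $m \geq 1$
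(\cite[Proposition 13.8.1]{KP23}).

\begin{proof}[Proof of Proposition \ref{pro: admissible}]
Part (i) follows from Lemma \ref{lm: inflated}, since $\T(\tilde F)^{(l)}$ is
the union of the $\T(E)^{(l)}$. Part (ii) follows from
Lemmas \ref{lm: norm subgroup} and \ref{lm: small}(iii). If $l > 2d$, then
Lemma \ref{lm: norm subgroup} shows, both for $E = F$ and for $E = \tilde F$,
that $\T(E)^{(l)} \subset \T(E)_m$ if and only if
$\p_F^l \Lambda \subset \p_F^m \mft$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{pro: admissible}(ii), $m \leq l - \gamma(\T) \leq l$. We
claim that the conclusions of Corollary \ref{cor: isomorphism} hold over
$\tilde F$.

In cases (b) and (c), $\T$ is $(l,m)$-small by Lemma \ref{lm: small}. In both
cases $m_0 \geq 1$, so $\T'$ is $(l,1)$-small, and the corollary applies.

In case (a), choose uniformizers of $F$ and $F'$ that match under the ring
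isomorphism. This defines an identification $\Tr_{l+1} F = \Tr_{l+1} F'$ that
lifts the given one. Its Deligne isomorphism is determined up to conjugation,
and we choose it to lift the given one as well. So
$(F, \T) \leftrightarrow_{l+1} (F', \T')$. By Lemma \ref{lm: small}(iii), $\T$
is $(l+1,m)$-small. Since $\psi_{L/F}(l+1) = n + e \geq e$, the torus $\T'$ is
$(l+1,1)$-small. So the corollary applies at level $l + 1$. By its definition,
the norm isomorphism of level $l + 1$ matches $\T(\tilde F)^{(l)}$ with
$\T'(\tilde F')^{(l)}$ and induces $\Phi$. This proves the claim.

Thus $m$ is $l$-admissible for $\T'$, and $\Phi$ induces a $\Sigma$-equivariant
isomorphism
$\T(\tilde F)/\T(\tilde F)_m \to \T'(\tilde F')/\T'(\tilde F')_m$. Taking
invariants gives $\Phi_m$. The rest of (i) follows from
Proposition \ref{pro: low levels}, since
$\T(F)_r = \T(F) \cap \T(\tilde F)_r$. Part (ii) follows from
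Proposition \ref{pro: Phi}(i).

The isomorphism $\phi_m$ over $\mO_{\tilde F}/\p_{\tilde F}^m$ is
$\Sigma$-equivariant, by its uniqueness. Taking invariants in the coordinate
rings, we descend it to $\mO_F/\p_F^m$. The left square in (iii) commutes by
construction, and the right square by Proposition \ref{pro: Phi}(ii).

Suppose $r$ is as in (iii). By Proposition \ref{pro: Phi}(iii), $\Phi$ induces
the standard isomorphism of level $r$ over $\tilde F$. Hence
$\T'(\tilde F')^{\naive}_r \subset \T'(\tilde F')_m$ too, and both $\Phi_m$ and
$\phi_m$ are induced by this standard isomorphism. That is the definition of a
congruent isomorphism and of a Chai--Yu isomorphism. If $m + 3h \lleq_{\T} l$,
one can take $r = m + h$, and the isomorphism of \cite[Theorem 8.5]{CY01} is
then the unique Chai--Yu isomorphism
(\cite[Theorem 2.5.3, Lemma 3.4.2 and Proposition 3.5.1]{AV24}).

Part (iv) is Proposition \ref{pro: LLC} with $H = \T(\tilde F)_m$.
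\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: depth}]
For $0 \leq r \leq l$, put $H_r = \T(\tilde F)_r \cap \T(\tilde F)^{(l)}$, so
that $H_0 = \T(\tilde F)^{(l)}$. By Lemma \ref{lm: norm subgroup} and
\eqref{eqn: graded}, $H_r$ contains $\T(\tilde F)_l$, and $H_r/\T(\tilde F)_l$
is a $\Sigma$-stable $\mO_{\tilde F}$-submodule of
$\mft \otimes \p_{\tilde F}^{m_0}/\p_{\tilde F}^l$. By the additive form of
Hilbert's Theorem 90 and d\'evissage, $H^1(\Sigma, H_r) = 0$.
Lemma \ref{lm: norm subgroup} also gives
$\T(F) \cap \T(\tilde F)^{(l)} = \T(F)^{(l)}$.

Therefore the group of $\Sigma$-invariants of $\T(\tilde F)/\T(\tilde F)^{(l)}$
is $\T(F)/\T(F)^{(l)}$, and that of its subgroup $\T(\tilde F)_r/H_r$ is the
image of $\T(F)_r$. The same holds for $\T'$. The first assertion now follows
from Proposition \ref{pro: all levels} for $r \leq l$, and for $r > l$ both
images are trivial. The remaining assertions follow from
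Lemma \ref{lm: inflated} and from Proposition \ref{pro: LLC} with
$H = \T(\tilde F)^{(l)}$.
\end{proof}

Theorem \ref{thm: rough} is contained in the three results just proved.

\end{document}
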